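# The computational price of valid post-selection inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression intervals that stay valid after arbitrary variable selection are calibrated by the PoSI constant, a quantile of a maximum over exponentially many submodels. We determine when intervals of nearly that length can be computed in polynomial time. In general they cannot: unless NP ⊆ P/poly, every efficient valid procedure is sometimes too long by a factor $p^{1/2-\varepsilon}$, essentially the loss of Scheffé's method. If the selected model is not nearly collinear, closed-form intervals lose only a polylogarithmic factor, on every design. This holds although the constant itself is NP-hard to approximate within a polynomial factor even for nearly orthogonal designs. For model-free regression with random covariates, we find the local minimax rate for estimating all submodel coefficients at once, up to logarithms, and attain it with closed-form intervals.

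## 1. Introduction

Kuchibhotla, Brown, Buja, George and Zhao [9] bound the error of least squares uniformly over submodels in order to justify inference after variable selection. The intended method is simultaneous inference, which requires a maximum over all submodels. Two questions remain. What determines the length of the resulting intervals for a given design? Can intervals nearly that short be computed efficiently?

### 1.1 Setting

We begin with the framework of Berk, Brown, Buja, Zhang and Zhao [3]. The design $X\in\mathbb R^{n\times p}$ is fixed and $Y=\mu+Z$, where $Z\sim N(0,I_n)$ and $\mu$ is arbitrary. Put $\Sigma=X^\top X$. Let $\mathcal M(k)$ be the family of nonempty subsets of $\{1,\dots,p\}$ of size at most $k\le p$, and assume the submatrices $\Sigma_M$ are invertible. Define

$$\hat\beta_M=\Sigma_M^{-1}X_M^\top Y,\qquad \beta_M=\Sigma_M^{-1}X_M^\top\mu,\qquad s_{j\cdot M}^2=(\Sigma_M^{-1})_{jj}.$$

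Let $\ell_{j\cdot M}$ be the normalized residual of column $j$ on the other columns in $M$, and let $P_M$ be the projection onto the span of $X_M$. Then

$$t_{j\cdot M}:=\frac{\hat\beta_{j\cdot M}-\beta_{j\cdot M}}{s_{j\cdot M}}=\langle \ell_{j\cdot M},Z\rangle,\qquad \frac{\beta_{j\cdot M}}{s_{j\cdot M}}=\langle\ell_{j\cdot M},\mu\rangle,\qquad \ell_{j\cdot M}\ell_{j\cdot M}^\top=P_M-P_{M\setminus j}.\tag{1}$$

Fix $\alpha\in(0,1/4)$. The **PoSI constant** $K_k(X)$ is the $(1-\alpha)$ quantile of $\max_{j\in M\in\mathcal M(k)}|t_{j\cdot M}|$. Write $K=K_p$.

The **multiplier** of an interval for $\beta_{j\cdot M}$ is its half-length divided by $s_{j\cdot M}$. The exact PoSI intervals have multiplier $K_k(X)$. Unmarked norms are Euclidean or operator norms.

### 1.2 Previous results

- Berk et al. [3] showed that $K(X)$ ranges between the orders $\sqrt{\log p}$ and $\sqrt p$. They could compute it for $p$ up to about 20. Scheffé's multiplier, about $\sqrt p$, is always valid. The method was extended beyond Gaussian errors in [2].
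- Bachoc, Blanchard and Neuvial [1] proved $K_k\lesssim\sqrt{\log p}+\delta\sqrt{k\log(ep/k)}$ when the restricted isometry constant is $\delta\le1/2$. In a wide range this is sharp for the worst design with a given $\delta$. It does not identify $K_k$ for a given design.
- For random covariates, [9] proves the uniform Euclidean rate $\sqrt{k\log(ep/k)/n}$, with linearization error $k\log(ep/k)/n$. It gives no minimax lower bound.
- Kuchibhotla et al. [10] describe the simultaneous method as NP-hard and propose efficiently computable confidence regions instead.

I know of no earlier proof of that hardness, no computational lower bound for other procedures, and no efficient intervals proved to be near the PoSI length design by design.

### 1.3 New results

A **procedure** takes $(X,Y,k,j,M)$ and random bits and returns an interval. Its centre and length may depend on all inputs in any way.

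Call it **valid** if it covers $\beta_{\hat\jmath\cdot\hat M}$ with probability at least $1-\alpha$ for every $X$ and $k$, every selection rule $\hat\jmath(Y)\in\hat M(Y)\in\mathcal M(k)$, and every $\mu$ with $\|\mu\|_\infty\le\log p$. This is weaker than simultaneous coverage.

Call it **efficient** if it is computed by polynomial-size Boolean circuits. The circuits read $Y$ through any polynomial-length encoding that does not depend on $X$, such as rounding. This includes randomized polynomial-time algorithms.

**Theorem 1 (efficient procedures cannot substantially beat Scheffé).** *Assume NP ⊄ P/poly. Fix $\varepsilon\in(0,1/4)$, an integer $q\ge1$, and an efficient valid procedure. For infinitely many $k$, with $p=k^q$, there are*

- *an integer design $X$ with $n\le2p$ and $I\preceq\Sigma\preceq k^{42}I$,*
- *a fixed pair $j\in M\in\mathcal M(k)$, and a mean with $\|\mu\|_\infty\le\log p$,*

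*such that $K(X)\le k^\varepsilon$, yet the procedure's multiplier at $(j,M)$ is at least $k^{1/2-\varepsilon}$ with probability at least $1/2$.*

For $q=1$, exact PoSI uses $p^\varepsilon$ standard errors and the efficient procedure uses $p^{1/2-\varepsilon}$. The proof needs validity only against simple rules that threshold coordinates of $Y$. Some complexity assumption is necessary: if P = NP, then $K$ can be estimated by simulation.

For the positive result, scale the columns to unit length, which does not change $K_k$. Put

$$w_{j\cdot M}=\frac{\|\Sigma_M^{-1}e_j\|_1}{s_{j\cdot M}},\qquad \lambda_M=\lambda_{\min}(\Sigma_M).$$

Hölder's inequality gives $|t_{j\cdot M}|\le w_{j\cdot M}\|X^\top Z\|_\infty$. Hence the intervals

$$\hat\beta_{j\cdot M}\pm\sqrt{2\log(2p/\alpha)}\;w_{j\cdot M}\,s_{j\cdot M}\tag{2}$$

have simultaneous coverage at least $1-\alpha$. They are coordinate projections of the fixed-design regions of [10]. The new result is the reverse inequality.

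**Theorem 2 (a formula for the PoSI constant).** *For every design with unit columns and all $j\in M\in\mathcal M(k)$,*

$$w_{j\cdot M}\le 33\,\lambda_M^{-1}\log^2(e|M|)\,K_k(X).$$

*Consequently, with $\lambda=\min_M\lambda_M$ and $w^*=\max_{j,M}w_{j\cdot M}$,*

$$\frac{\lambda\,w^*}{33\log^2(ek)}\le K_k(X)\le\sqrt{2\log(2p/\alpha)}\;w^*.$$

The first bound involves the conditioning of the selected model only. Together, Theorems 1 and 2 locate the boundary of efficient inference. A loss of $p^{o(1)}$ is achievable on designs with $\lambda\ge p^{-o(1)}$. For any fixed $\delta>0$, it is not achievable on designs with $\lambda\ge p^{-\delta}$, unless NP ⊆ P/poly.

The intervals (2) never maximize over models. That maximization stays hard even where inference is easy.

**Theorem 3 (the constant is hard).**

*(a) For every $\varepsilon\in(0,1/4)$, it is NP-hard to distinguish $K(X)\le p^\varepsilon$ from $K(X)\ge p^{1/2-\varepsilon}$.*

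*(b) For every $\kappa>1$ there is $c>0$ such that approximating $K(X)$ within a factor $p^c$ is NP-hard even when $\Sigma$ has condition number at most $\kappa$.*

Finally, consider the model-free setting of [9]. The observations $\xi_i=(Y_i,X_i)\in\mathbb R^{1+p}$ are independent, and no regression model is assumed. Give the response index $0$ and write $M^+=M\cup\{0\}$.

Let $\Omega=n^{-1}\sum_i\mathbb E\,\xi_i\xi_i^\top$, with covariate block $\Sigma$ and covariate–response block $\Gamma$. The targets are $\beta_M=\Sigma_M^{-1}\Gamma_M$, and hats denote sample versions. For some $L\ge1$, assume:

**(C$_L$)** For every $M\in\mathcal M(k)$, the spectrum of $\Omega_{M^+}$ lies in $[1/L,L]$, and $\|v^\top\xi_i\|_{\psi_2}\le L\|v\|$ for all $i$ and all $v$ supported on $M^+$.

Define

$$b_{j\cdot M}=\|\Sigma_M^{-1}e_j\|_1+\|\beta_M\|_1,\qquad R(\Omega)=\frac{\max_{j,M}b_{j\cdot M}}{\sqrt n}+\frac kn,\qquad \rho=\sqrt{\frac{\log(2p/\alpha)}n}.$$

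**Theorem 4 (the model-free rate).** *There are $c,C>0$, depending only on $L$, such that the following hold under (C$_L$) when $k\rho^2\le c$.*

*(a) With probability at least $1-\alpha$, for all $j\in M\in\mathcal M(k)$,*

$$|\hat\beta_{j\cdot M}-\beta_{j\cdot M}|\le C\rho\,(\hat b_{j\cdot M}+|M|\rho),\qquad |\hat b_{j\cdot M}-b_{j\cdot M}|\le C|M|\rho.$$

*(b) Let $\mathcal N$ be the set of laws $N(0,\Omega')$ with $\max_{M\in\mathcal M(k)}\|(\Omega'-\Omega)_{M^+}\|\le\sqrt{k/n}$. For any estimators $\tilde\beta_{j\cdot M}$ based on $n$ independent draws,*

$$\sup_{P\in\mathcal N}P\Big(\max_{j\in M\in\mathcal M(k)}|\tilde\beta_{j\cdot M}-\beta_{j\cdot M}(P)|\ge\frac{c\,R(\Omega)}{\log^2(ek)}\Big)\ge\frac14 .$$

Every law in $\mathcal N$ satisfies (C$_{4L}$), and its values $b_{j\cdot M}$ are within $Ck/\sqrt n$ of those of $\Omega$. So $R(\Omega)$ is the local minimax rate at every such $\Omega$, up to logarithms, and least squares attains it.

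Part (a) gives closed-form simultaneous intervals. Projecting the random-design regions of [10] multiplies the two $\ell_1$ norms, whereas here they add. This can save a factor of order $\sqrt k$.

Part (b) shows that no estimator removes the $k/n$ remainder of [9], even when $p=k$ and $\Omega=I$. For a single model, by contrast, bias correction does pass the $\sqrt n$ barrier [6]. A related term occurs for sparse full-model coefficients when $k$ is much smaller than $p$ [5].

**Limits.** The logarithmic factors are not claimed to be sharp. The powers of $1/\lambda$ in Theorems 1 and 2 do not match. Using the intervals of Theorem 4 requires a bound on $L$.

**Related ideas.** Zhang, Wainwright and Jordan [17] used NP ⊄ P/poly to obtain a gap for sparse prediction. Hardt and Ullman [8] proved cryptographic hardness for adaptive statistical queries. Section 2 uses the hybrid argument from cryptography and the minimax sampling argument of [12]. Sections 3 and 5 use Markov's polynomial inequality as in the study of Boolean sensitivity [7, 15].

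## 2. Proof of Theorem 1

We build a chain of gadgets. Each can pass on the sign $+$ or the sign $-$, provided the selected columns solve a corresponding NP-complete instance. If both signs are available everywhere, the PoSI directions contain a large cube. If at most one is available, they form a small set. A selected model exhibits only one sign per gadget, so an efficient procedure cannot tell which case holds.

### 2.1 The gadget

An *instance of size $m$* is a list of $m$ three-element subsets of $\{1,\dots,m\}$, with repetitions allowed. It is *colourable* if some $z\in\{0,1\}^m$ is nonconstant on every triple. Deciding this is NP-complete [14]; padding makes the numbers of points and triples equal.

Replace each triple by its three edges, oriented arbitrarily. For $z\in\{0,1\}^m$,

$$\sum_{e=(i,i')}|z_i-z_{i'}|\le2m,\quad\text{with equality exactly for proper colourings.}\tag{3}$$

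Throughout this section $m$ is large, and

$$N=m^{\lceil1/\varepsilon\rceil},\qquad k=(16m+2)N,\qquad D=k^2,\qquad H=k^4,\qquad W=k^{10}.$$

The *half-gadget* of an instance has $8m+1$ real variables $a,z_i,\bar z_i,y_e,\bar y_e$. It has the $4m$ linear relations

$$z_i+\bar z_i-a=0,\qquad y_e-\bar y_e-z_i+z_{i'}=0\quad(e=(i,i')),$$

and the functional $\mathrm{err}=2ma-\sum_e(y_e+\bar y_e)$.

A *gadget* consists of two half-gadgets on disjoint variables, for instances $\phi^+$ and $\phi^-$. Let $B$ be the matrix of its relations. Define $\Pi=(\mathrm{in},\mathrm{out})$ by

$$\mathrm{in}=a^++a^-,\qquad \mathrm{out}=a^+-a^-+H(\mathrm{err}^++\mathrm{err}^-).$$

The matrix $B$ is totally unimodular. Indeed, each column $\bar z_i,y_e,\bar y_e$ has a single nonzero entry $\pm1$, and on the other columns every row has exactly one $+1$ and one $-1$. Cramer's rule therefore gives two facts:

- For every set $S$ of variables, $\ker B\cap\mathbb R^S$ is spanned by vectors with entries in $\{0,\pm1\}$.
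- Every nonsingular submatrix of $B$ has an inverse with entries in $\{0,\pm1\}$.

**Lemma 5.** *The subspace $\mathcal R(S)=\Pi(\ker B\cap\mathbb R^S)$ of $\mathbb R^2$ is one of the following:*

1. *$\{0\}$, $\{0\}\times\mathbb R$, or $\mathbb R^2$;*
2. *a line $\mathrm{out}=g\cdot\mathrm{in}$ with $|g|\ge H-1$;*
3. *the line $L_\sigma=\{\mathrm{out}=\sigma\cdot\mathrm{in}\}$, for a sign $\sigma$ such that $\phi^\sigma$ is colourable.*

*Conversely, if $\phi^\sigma$ is colourable, there is a set $S^\sigma\ni a^\sigma$ of variables of that half, depending only on $\phi^\sigma$, with $\mathcal R(S^\sigma)=L_\sigma$ and $\mathcal R(S^\sigma\setminus a^\sigma)=\{0\}$.*

*Proof.* The subspace $\mathcal R(S)$ is the sum of the subspaces contributed by the two halves. If it is a line, it equals one of them. It therefore suffices to treat one half, of sign $\sigma$, whose solutions satisfy $\mathrm{err}=\gamma a$ with $a$ not identically zero.

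There is a solution with entries in $\{0,\pm1\}$ and $a=1$. So $\gamma$ is an integer, and $z_i+\bar z_i=1$ forces $z\in\{0,1\}^m$.

No edge has both $y_e$ and $\bar y_e$ in $S$. Otherwise, setting these two variables to $1$ and all others to $0$ would give $a=0$ and $\mathrm{err}=-2$. Hence $|y_e+\bar y_e|=|z_i-z_{i'}|$ for every edge.

If $\gamma=0$, then (3) shows that $z$ is a proper colouring, and the line is $L_\sigma$. If $\gamma\ne0$, the slope $\sigma+H\gamma$ has modulus at least $H-1$.

For the converse, take the lexicographically first proper colouring $z$. Put $a=1$, $\bar z=1-z$, $y_e=(z_i-z_{i'})_+$ and $\bar y_e=(z_{i'}-z_i)_+$. Let $S^\sigma$ be the support of this vector. The relations force every solution supported on $S^\sigma$ to be a multiple of it, and (3) gives $\mathrm{err}=0$. ∎

### 2.2 The design

Take $N$ gadgets, with instances $\phi_r^\pm$ for $1\le r\le N$. They have $k$ variables in total. From now on $B$ and $\Pi$ also denote the block-diagonal maps for all gadgets.

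Define $F:\mathbb R^{2N}\to\mathbb R^{2N}$ by the following rows:

- $N+1$ *plain rows* $\mathrm{in}_1,\dots,\mathrm{in}_N,\mathrm{out}_N$, numbered $0,\dots,N$;
- $N-1$ rows $D(\mathrm{out}_r-\mathrm{in}_{r+1})$.

The map $F$ is block diagonal, with blocks $\{\mathrm{in}_1\}$, $\{\mathrm{out}_r,\mathrm{in}_{r+1}\}$ and $\{\mathrm{out}_N\}$. Directly from the definitions,

$$\|F\|\le2D,\qquad\|F^{-1}\|\le2,\qquad\|B\|\le\sqrt k,\qquad\|\Pi\|\le kH.$$

For the last bound, note that one gadget maps any vector with entries in $[-1,1]$ to a vector of norm at most $4+16mH\le kH$.

The *core design* is the integer matrix with three row blocks given by

$$Xv=(W^2Bv,\;WF\Pi v,\;v).$$

It has $k$ columns and at most $2k$ rows, and $I\preceq X^\top X\preceq k^{42}I$. The full design is its direct sum with $I_{p-k}$. The extra columns do not change the core statistics, and their own statistics are single coordinates of $Z$.

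Let $M$ be a set of core columns, and let $S_r$ be its part in gadget $r$. Define the *state* $\bar{\mathcal R}_r$ to be $\mathcal R(S_r)$, except that a line of type 2 is replaced by $\{0\}\times\mathbb R$. Put

$$V(M)=F\Big(\bigoplus_r\bar{\mathcal R}_r\Big).$$

**Lemma 6.** *Along the three row blocks,*

$$\big\|P_M-P^{(1)}\oplus P_{V(M)}\oplus P^{(3)}\big\|\le8k^{-2}.$$

*Here $P^{(1)}$ and $P^{(3)}$ are direct sums of projections over the gadgets, and the $r$-th summands depend only on $S_r$.*

*Proof.* We use the following fact. If $\|Av-A'v\|\le\eta\|A'v\|$ for all $v$, with $\eta<1$, then the projections onto the ranges of $A$ and $A'$ differ by at most $\eta$. Indeed, the ranges have equal dimension, and their largest principal angle has sine at most $\eta$.

Decompose $v\in\mathbb R^M$ orthogonally within $\mathbb R^M$ as $v_1+v_2+v_3$. Here $v_3$ lies in $\ker B\cap\ker\Pi$, $v_2$ in its orthogonal complement within $\ker B$, and $v_1$ in the orthogonal complement of $\ker B$. This decomposition acts gadget by gadget. We claim

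$$\|v_1\|\le k\|Bv_1\|,\qquad\|v_2\|\le k^2H\|\Pi v_2\|.\tag{4}$$

It suffices to check one gadget. The vector $v_1$ is the shortest preimage of $Bv_1$. Inverting a maximal nonsingular submatrix gives a preimage of norm at most $8m\|Bv_1\|$.

Similarly, $v_2$ is the shortest preimage of $x=\Pi v_2$ in $\ker B\cap\mathbb R^S$. Choose at most two $\{0,\pm1\}$ vectors in that space whose images form a basis of $\mathcal R(S)$. The images are integer vectors of norm at most $kH$. By Cramer's rule, the coefficients of $x$ in this basis are at most $kH\|x\|$ in modulus. This gives a preimage of norm at most $2k^{3/2}H\|x\|$ and proves (4).

Put $\tilde Xv=(W^2Bv_1,\,WF\Pi v_2,\,v_3)$. If $\|\tilde Xv\|=1$, then (4) gives $\|v_1\|\le k^{-19}$ and $\|v_2\|\le2k^{-4}$. Hence

$$\|Xv-\tilde Xv\|=\|(0,\;WF\Pi v_1,\;v_1+v_2)\|\le3k^{-2}.$$

The range of $\tilde X$ is a direct sum over the three row blocks. Its first and third parts split over the gadgets, and its middle part is $F(\bigoplus_r\mathcal R(S_r))$.

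Finally, on each line of type 2 use the map $(0,t)\mapsto(t/g,t)$. The fact above shows that replacing the middle part by $V(M)$ changes the projection by at most $\|F\|\|F^{-1}\|/(H-1)\le5k^{-2}$. ∎

### 2.3 One available sign gives a small constant

Call the design *one-sided* if, for every $r$, at most one of $\phi_r^+,\phi_r^-$ is colourable.

**Lemma 7.** *A one-sided design has $K(X)\le C_\alpha\sqrt{m+\log p}$. For large $m$ this is at most $k^\varepsilon$.*

*Proof.* Let $j$ belong to gadget $r$. Obtain $V_0$ and $V_2$ from $V(M)$ by replacing the $r$-th state by $\{0\}$ and by $\mathbb R^2$, respectively. Both $V(M)$ and $V(M\setminus j)$ lie between $V_0$ and $V_2$. By (1) and Lemma 6,

$$t_{j\cdot M}^2\le\|Z_{(r)}\|^2+\|(P_{V_2}-P_{V_0})Z\|^2+16k^{-2}\|Z_{\rm core}\|^2.\tag{5}$$

Here $Z_{(r)}$ consists of the $24m+2$ coordinates of gadget $r$ in the first and third row blocks.

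The projection $P_{V_2}-P_{V_0}$ has rank two. We count its possible values. Call a state *blocking* if it is of type 1. Such a state is a product of an input subspace and an output subspace. Since $F$ is block diagonal, $V_0$ and $V_2$ split orthogonally at every blocking gadget other than $r$.

Thus $P_{V_2}-P_{V_0}$ depends only on the stretch between the nearest blocking gadgets on the two sides of $r$, or the ends of the chain. Each gadget has at most one nonblocking state, because the design is one-sided. So the projection is determined by $r$ and by the positions and states of those two blocking gadgets. There are at most $9N^3$ possibilities.

A chi-square tail bound and a union bound now show that (5), and the squared statistics of the extra columns, are all at most $C_\alpha^2(m+\log p)$ with probability $1-\alpha$. Finally, $m\le k^\varepsilon$. ∎

### 2.4 Two available signs force long intervals

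Let $\sigma\in\{\pm1\}^N$, and suppose each $\phi_r^{\sigma_r}$ is colourable. Let $M_\sigma$ be the union of the sets $S_r^{\sigma_r}$ from Lemma 5, and let $j_\sigma$ be the variable $a^{\sigma_1}$ of the first gadget. Write $\ell_\sigma=\ell_{j_\sigma\cdot M_\sigma}$.

Put $\tau_0=1$ and $\tau_r=\sigma_1\cdots\sigma_r$. Let $u_\sigma$ be the unit vector with entries $\tau_r/\sqrt{N+1}$ on the plain rows and zeros elsewhere.

**Lemma 8.** $\min_\pm\|\ell_\sigma\pm u_\sigma\|\le6/k$.

*Proof.* Taking $\mathrm{in}_r=\tau_{r-1}$ and $\mathrm{out}_r=\tau_r$ shows that $u_\sigma\in V(M_\sigma)$.

A unit vector $v\in V(M_\sigma\setminus j_\sigma)$ arises from $\mathrm{in}_r=\tau_{r-1}x_r$ and $\mathrm{out}_r=\tau_rx_r$ with $x_1=0$. It satisfies $D^2\sum_r(x_r-x_{r+1})^2\le1$. Hence $|x_r|\le\sqrt N/D$ for all $r$, and $|\langle u_\sigma,v\rangle|\le(N+1)/D\le1/k$.

By (1) and Lemma 6, $\langle\ell_\sigma,u_\sigma\rangle^2\ge1-17k^{-2}$. The squared distance in the statement is therefore at most $34k^{-2}$. ∎

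Call an interval *short* if its multiplier is at most $\sqrt N/2$. For large $m$ we have $\sqrt N/2\ge k^{1/2-\varepsilon}$.

**Lemma 9.** *Suppose all $2N$ instances are colourable. Let $Y\sim N(0,2I_n)$, and let $\sigma$ be uniform and independent of $Y$. A valid procedure returns a short interval at $(j_\sigma,M_\sigma)$ with probability at most $2\alpha+o(1)$, uniformly over the instances.*

*Proof.* Draw $\mu\sim N(0,I_n)$ and put $Y=\mu+Z$. Then $\zeta=\mu-Y/2$ has law $N(0,I_n/2)$ and is independent of $Y$. Using the plain coordinates of $\zeta$, set

$$\sigma_r=\operatorname{sign}(\zeta_{r-1}\zeta_r).$$

The pair $(Y,\sigma)$ has the stated law. For fixed $\mu$, the pair $(j_\sigma,M_\sigma)$ is a function of $Y$, so it is a selection rule. Also $\|\mu\|_\infty\le\log p$ with probability $1-o(1)$. By validity, the selected interval misses its target with probability at most $\alpha+o(1)$.

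For this rule, $|\langle u_\sigma,\zeta\rangle|=(N+1)^{-1/2}\sum_{r=0}^N|\zeta_r|$, and $\mathbb E|\zeta_r|=1/\sqrt\pi>1/2$. The law of large numbers and Lemma 8 give

$$\mathbb P\big(|\langle\ell_\sigma,\zeta\rangle|>\sqrt N/2\big)=1-o(1).\tag{6}$$

By (1), the target in standard-error units is $\langle\ell_\sigma,Y\rangle/2+\langle\ell_\sigma,\zeta\rangle$. The map $\zeta\mapsto-\zeta$ preserves the joint law. It fixes $Y$, $\sigma$ and the random bits, and hence the interval.

On the event in (6), a short interval cannot contain the targets for both $\zeta$ and $-\zeta$. So the probability of a miss is at least $\frac12\mathbb P(\text{short})-o(1)$. ∎

### 2.5 The reduction

Suppose Theorem 1 fails for some efficient valid procedure. By Lemma 7, for all large $m$ it is then short with probability at least $1/2$ on every one-sided design, at every $j\in M\in\mathcal M(k)$, and for every $\|\mu\|_\infty\le\log p$. Averaging over $\mu\sim N(0,I_n)$, it is short with probability at least $1/2-o(1)$ when $Y\sim N(0,2I_n)$.

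Let $\nu_1$ and $\nu_0$ be any distributions on colourable and uncolourable instances of size $m$. For $0\le h\le N$, consider this experiment, with all draws independent:

1. Draw $Y\sim N(0,2I_n)$ and a uniform $\sigma$.
2. Draw every $\phi_r^{\sigma_r}$ from $\nu_1$.
3. Draw $\phi_r^{-\sigma_r}$ from $\nu_0$ if $r\le h$, and from $\nu_1$ otherwise.
4. Run the procedure at $(j_\sigma,M_\sigma)$.

Let $\pi_h$ be the probability of a short interval. For $h=0$, all instances are colourable and the design is independent of $\sigma$, so Lemma 9 gives $\pi_0\le2\alpha+o(1)$. For $h=N$, the design is one-sided, so $\pi_N\ge1/2-o(1)$. With $g=1/4-\alpha>0$, some $h$ therefore has $\pi_h-\pi_{h-1}\ge g/N$.

These two experiments differ only in the law of $\phi_h^{-\sigma_h}$, and $M_\sigma$ does not depend on that instance. By averaging, fix all other randomness so that the gap is preserved. Hard-wire these choices, including $M_\sigma$ and the encoding of $Y$.

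The design and $s_{j\cdot M}^2$ are computable in polynomial time. So we obtain a $\{0,1\}$-valued circuit $T$, of size bounded by a fixed polynomial in $m$, with

$$\mathbb E_{\nu_0}T-\mathbb E_{\nu_1}T\ge g/N.$$

Such a circuit exists for every pair $\nu_0,\nu_1$. By von Neumann's minimax theorem, there is one distribution on circuits of that size such that

$$\mathbb E\,T(\phi')-\mathbb E\,T(\phi)\ge g/N$$

for every uncolourable $\phi'$ and every colourable $\phi$.

There are at most $m^{3m}$ instances. By Hoeffding's inequality and a union bound, some sample of $O(g^{-2}N^2m\log m)$ circuits approximates all these expectations within $g/(3N)$. Thresholding their average decides colourability with a polynomial-size circuit. Thus NP ⊆ P/poly, a contradiction. ∎

## 3. Proof of Theorem 2

We use **Markov's inequality**: a real polynomial of degree at most $d$, bounded by $1$ on an interval of length $a$, has derivative bounded by $2d^2/a$ there.

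Fix $j\in M$ and write

$$\Theta=\Sigma_M^{-1},\qquad s=s_{j\cdot M},\qquad g=\Theta X_M^\top Z,\qquad T=\max_{i\in M'\subseteq M}|t_{i\cdot M'}|.$$

**Step 1: ridge estimates are controlled by $T$.** For a diagonal matrix $\Lambda\succeq0$, put

$$f(\Lambda)=e_j^\top(\Sigma_M+\Lambda)^{-1}X_M^\top Z.$$

Apply Cramer's rule and expand both determinants in the entries of $\Lambda$. This shows that $f(\Lambda)$ is a weighted average, over $M'\subseteq M$, of $s_{j\cdot M'}t_{j\cdot M'}$, read as zero when $j\notin M'$. The weights are proportional to $\det\Sigma_{M'}\prod_{i\in M\setminus M'}\Lambda_{ii}$. This identity goes back to Leamer and Chamberlain [11].

Since $s_{j\cdot M'}\le s$, we get $|f(\Lambda)|\le sT$.

**Step 2: so is their derivative.** For $J\subseteq M$, let $I_J$ be the coordinate projection onto $J$. For $0\le x\le\lambda_M/2$,

$$f(xI_J)=\sum_{l\ge0}(-x)^l\,(\Theta^{1/2}e_j)^\top(\Theta^{1/2}I_J\Theta^{1/2})^l\,\Theta^{1/2}X_M^\top Z.$$

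The $l$-th term is at most $2^{-l}s\|P_MZ\|$ in modulus. Gram–Schmidt writes $\|P_MZ\|^2$ as a sum of $|M|$ squared statistics $t_{i\cdot M'}$, so $\|P_MZ\|\le\sqrt{|M|}\,T$.

Let $d=\lfloor\log(e|M|)\rfloor$. The terms with $l>d$ sum to at most $2^{-d}\sqrt{|M|}\,sT\le sT$. By Step 1, the Taylor polynomial of degree $d$ is bounded by $2sT$ on $[0,\lambda_M/2]$.

Its derivative at zero is $-\sum_{i\in J}\Theta_{ji}g_i$. Markov's inequality bounds this by $8d^2sT/\lambda_M$. Taking for $J$ the positive terms, and then the negative terms, gives the deterministic inequality

$$\sum_{i\in M}|\Theta_{ji}|\,|g_i|\le16\,d^2sT/\lambda_M.\tag{7}$$

**Step 3: take expectations.** Unit columns imply $\Theta_{ii}\ge1$, so $\mathbb E|g_i|\ge\sqrt{2/\pi}$.

The variable $T$ is a 1-Lipschitz function of $Z$. Gaussian isoperimetry gives $\mathbb ET\le\operatorname{med}T+(2\pi)^{-1/2}$. Since $0.674\le\operatorname{med}T\le K_k(X)$, we have $\mathbb ET\le1.6K_k(X)$.

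Now (7) yields

$$w_{j\cdot M}\le16\cdot1.6\sqrt{\pi/2}\;d^2K_k(X)/\lambda_M\le33\,d^2K_k(X)/\lambda_M.$$

The upper bound on $K_k(X)$ follows from (2). ∎

## 4. Proof of Theorem 3

**Part (a).** Use the design of Section 2 with $p=k$ and all $2N$ instances equal to $\phi$. If $\phi$ is uncolourable, Lemma 7 gives $K\le p^\varepsilon$.

If $\phi$ is colourable, then $\max_\sigma|\langle u_\sigma,Z\rangle|=(N+1)^{-1/2}\sum_{r=0}^N|Z_r|$. The law of large numbers and Lemma 8 give $K\ge\sqrt N/2\ge p^{1/2-\varepsilon}$ for large $m$.

**Part (b).** Berman and Karpinski [4] proved that, for some $\varepsilon_0>0$, it is NP-hard to approximate the value of the maximum cut of a 3-regular graph within a factor $1+\varepsilon_0$.

Take such a graph with $m$ vertices. By taking disjoint copies, assume $m$ is a large perfect square. Its maximum cut is $vm$ for some $v\in[3/4,3/2]$.

Let $\theta$ be the reciprocal of a large fixed integer, and put

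$$d=16\theta^{-6},\qquad h=\lceil\theta^{-1}\log m\rceil.$$

All $O(\cdot)$ constants below are absolute, and $m$ is large in terms of $\theta$.

*Construction.* Start with the complete $d$-ary tree of depth $h$. Replace each tree edge by a gadget with one node for each vertex of the graph and one for each of its $3m$ directed arcs. Define a symmetric weighted adjacency matrix $A$ as follows:

- the parent is joined to each vertex node with weight $1/\sqrt{dm}$;
- the arc $(i,i')$ is joined to $i$ with weight $1$ and to $i'$ with weight $-1$;
- each arc node is joined to the child with weight $1/\sqrt m$.

These three parts have norms at most $1$, $\sqrt{12}$ and $\sqrt3$. So $\Sigma=I-\theta A$ has unit diagonal and spectrum in $[1-7\theta,1+7\theta]$. Its condition number is at most $\kappa$ for small $\theta$. Its size $p\le10md^h$ is polynomial in $m$.

A rational design with Gram matrix $\Sigma$ is computable in polynomial time. Take an $LDL^\top$ factorization, and write each pivot $a/b=ab/b^2$ as a sum of rational squares using the binary expansion of $ab$.

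Let $\|\cdot\|_\infty$ denote the largest absolute row sum. Theorem 2 gives

$$\log K(X)=\log\max_M\|\Sigma_M^{-1}\|_\infty+O(\log\log p).\tag{8}$$

*Eliminating the gadgets.* Split a model $M$ into its tree nodes $\mathcal T$ and its gadget nodes $\mathcal I$. Let $S$ be the Schur complement of $\Sigma_{\mathcal I}$ in $\Sigma_M$. Its spectrum also lies in $[1-7\theta,1+7\theta]$, and its off-diagonal entries vanish except on tree edges.

Expand the inverse of a gadget's block in a Neumann series. For a tree edge $\{x,y\}\subseteq\mathcal T$, this gives

$$-S_{xy}=\frac{\theta^3}{\sqrt d}\Big(\frac1m\sum_{(i,i')\in M}\big(1_M(i)-1_M(i')\big)+O(\theta)\Big),$$

where the sum is over the selected arcs of that gadget. The sum has modulus at most $vm$. Equality holds when we select one side of a maximum cut and the arcs leaving it. Note that $\theta^3/\sqrt d=4/d$.

Let $G=S^{-1}$. Take distinct nodes $x,y$ in the same component of the forest on $\mathcal T$. Let $y'$ be the neighbour of $y$ towards $x$, and let $\mathcal B$ be the branch beyond that edge. The rows of $SG=I$ indexed by $\mathcal B$ give

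$$G_{yx}=-S_{yy'}\,(S_{\mathcal B}^{-1})_{yy}\,G_{y'x},\qquad (S_{\mathcal B}^{-1})_{yy}=1+O(\theta).$$

Thus each step along a path multiplies $|G_{\cdot x}|$ by at most $e^{O(\theta)}4v/d$. If all tree nodes are selected and every gadget is optimal, each factor equals $e^{O(\theta)}4v/d$.

At most $d^l$ nodes are reached from $x$ by going up $i$ steps and then down $l\le h$ steps. Since $4v\ge3$ and $4v/d$ is small, summing geometric series gives an upper bound on $\|G\|_\infty$. Summing from the root to the leaves in the optimal model gives a matching lower bound. Hence

$$\max_M\|G\|_\infty=(4v)^he^{O(\theta h)}.$$

The matrices $\Sigma_{\mathcal I}^{-1}$ and $\Sigma_{\mathcal I}^{-1}\Sigma_{\mathcal I\mathcal T}$ have entries $O(1)$, with $O(dm)$ nonzero entries in each row and column. The block inverse formula therefore gives

$$\|G\|_\infty\le\|\Sigma_M^{-1}\|_\infty\le O(d^2m^2)(1+\|G\|_\infty).$$

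*Conclusion.* Since $\log m\le\theta h$, (8) becomes

$$h^{-1}\log K(X)=\log(4v)+O(\theta).$$

Put $c=\theta/\log d$, so that $c\log p\le2\theta h$. An approximation of $K(X)$ within $p^c$ then determines $v$ within a factor $e^{O(\theta)}$. For small $\theta$ this is NP-hard. ∎

## 5. Proof of Theorem 4

In this section $c$ and $C$ depend only on $L$ and may change from line to line.

### 5.1 Upper bound

The next lemma is a deterministic inequality in the style of [9], but it uses the restricted operator norms at all sparsity levels at once. See [13, Lemma 12] for a related bound at a single level.

**Lemma 10.** *Let $E$ be a symmetric matrix with $\|E_J\|\le\eta\sqrt{|J|}$ for every index set $J$. Then*

$$|u^\top Ev|\le6\eta\,\big(\|u\|_1\|v\|+\|u\|\,\|v\|_1\big).$$

*Proof.* Assume $\|u\|=\|v\|=1$. Order the coordinates so that $x_i=|u_i|+|v_i|$ is nonincreasing. Let $J_l=\{i:2^l\le i<2^{l+1}\}$. Let $u_l,u_{<l},u_{\le l}$ be the restrictions of $u$ to the corresponding blocks, and similarly for $v$. Then

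$$u^\top Ev=\sum_l\big(u_l^\top Ev_{\le l}+u_{<l}^\top Ev_l\big).$$

The $l$-th summand involves fewer than $2^{l+1}$ coordinates, and $\|u_l\|,\|v_l\|\le2^{l/2}x_{2^l}$. Its modulus is therefore at most $2\sqrt2\,\eta\,2^lx_{2^l}$. Finally, $\sum_l2^lx_{2^l}\le2\|x\|_1$. ∎

Put $E=\hat\Omega-\Omega$, and let $J\subseteq M^+$. Bernstein's inequality for subexponential variables, applied on a $1/4$-net of size $9^{|J|}$ [16, Theorem 2.8.1 and Section 4.4], gives

$$\mathbb P\Big(\|E_J\|>C\max\big(\sqrt{x/n},\,x/n\big)\Big)\le2\cdot9^{|J|}e^{-x}.$$

Take $x$ to be a large constant times $|J|\log(2p/\alpha)$, and sum over $J$. Since $k\rho^2\le c$, with probability at least $1-\alpha$,

$$\|E_J\|\le C\rho\sqrt{|J|}\qquad\text{for all }J\subseteq M^+,\ M\in\mathcal M(k).\tag{9}$$

The rest of the upper bound is deterministic, so it also applies to dependent data whenever (9) holds.

On (9), the spectrum of $\hat\Omega_{M^+}$ lies in $[1/(2L),2L]$. Also $\|\beta_M\|\le L$, because $\beta_M^\top\Sigma_M\beta_M\le\Omega_{00}$. With $v=(1,-\beta_M)$, we have the exact identities

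$$\hat\beta_M-\beta_M=\hat\Sigma_M^{-1}(E_{M^+}v)_M,\qquad \hat\Sigma_M^{-1}-\Sigma_M^{-1}=-\hat\Sigma_M^{-1}E_M\Sigma_M^{-1}.$$

Both differences have norm at most $C\rho\sqrt{|M|}$. Hence $|\hat b_{j\cdot M}-b_{j\cdot M}|\le C|M|\rho$ and $\|\hat\beta_M-\beta_M\|_1\le C|M|\rho$.

Put $u=(0,\hat\Sigma_M^{-1}e_j)$. Lemma 10 gives

$$|\hat\beta_{j\cdot M}-\beta_{j\cdot M}|=|u^\top E_{M^+}v|\le C\rho\,(\|u\|_1+\|\beta_M\|_1)\le C\rho\,(\hat b_{j\cdot M}+|M|\rho).$$

This proves (a).

### 5.2 Lower bound

Estimating a coefficient in all submodels forces us to estimate its vector of omitted-variable biases in $\ell_1$. The link is the following standard consequence of Markov's inequality [7, 15].

**Lemma 11.** *Let $f$ be a function on the subsets of $S$. Suppose it is uniformly within $\eta$ of a polynomial of degree at most $d$ in the membership indicators. Then*

$$\sum_{i\in S}|f(S)-f(S\setminus i)|\le4d^2(\max|f|+\eta)+2|S|\eta.$$

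*Proof.* Take the polynomial $Q$ to be multilinear. It is then bounded by $\max|f|+\eta$ on $[0,1]^S$, and $Q(S)-Q(S\setminus i)=\partial_iQ(\mathbf 1)$. Apply Markov's inequality to $x\mapsto Q(\mathbf 1-x1_J)$ on $[0,1]$. Take for $J$ the positive partial derivatives, and then the negative ones. ∎

Fix $j\in M\in\mathcal M(k)$. Put $S=M\setminus j$ and $\delta=c_0/\sqrt n$, where $c_0>0$ is small in terms of $L$.

**Step 1: a family of Gaussian laws.** Under $N(0,\Omega)$, write

$$X_j\mid X_S\sim N(\gamma^\top X_S,\tau^2),\qquad Y\mid X_M\sim N(\beta^\top X_M,\omega^2).$$

Here $\beta=\beta_M$, $\|\gamma\|,\|\beta\|\le L$, and $\tau^2,\omega^2\in[1/L,L]$.

We move each coordinate of $\gamma$ and $\beta$ by at most $\delta$. We keep fixed $\tau$, $\omega$, the law of $X_S$, and the conditional law of the remaining covariates given $(Y,X_M)$. This changes $\Omega_{M^+}$ by at most $C\delta\sqrt k$ in operator norm.

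The change in the whole matrix is $A(\Omega'-\Omega)_{M^+}A^\top$, where $A=\Omega_{\cdot,M^+}\Omega_{M^+}^{-1}$. Since $A\Omega_{M^+}A^\top\preceq\Omega$, the rows of $A$ indexed by any $M'^+$, with $M'\in\mathcal M(k)$, form a matrix of norm at most $L$. So all these laws lie in $\mathcal N$ when $c_0$ is small.

If two of the laws differ in a single parameter, their $n$-fold products have Kullback–Leibler divergence at most $Cn\delta^2$. By Pinsker's inequality, their total variation distance is at most $1/10$ when $c_0$ is small.

**Step 2: separate the omitted-variable biases.** Write $\Theta=\Sigma_M^{-1}$. For $i\in S$, block inversion gives

$$\Delta_i:=\beta_{j\cdot M\setminus i}-\beta_{j\cdot M}=-\frac{\Theta_{ji}\beta_i}{\Theta_{ii}}=\frac{\gamma_i\beta_i}{a_i+\gamma_i^2},\qquad a_i=\tau^2(\Sigma_S^{-1})_{ii}\in[L^{-2},L^2].$$

Within our family, $\Delta_i$ depends only on $(\gamma_i,\beta_i)$. Choose two values of this pair as follows.

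- If $|\gamma_i|\ge\min(|\beta_i|,1/(4L))$, move $\gamma_i$ away from zero by $\delta$ and use $\beta_i\pm\delta$. In this case $|\beta_i|\le4L^2|\gamma_i|$.
- Otherwise, move $\beta_i$ away from zero by $\delta$ and use $\gamma_i\pm\delta$. In this case $|\gamma_i|<|\beta_i|$, and the derivative of $x/(a_i+x^2)$ is at least $c$ on $|x|\le1/(2L)$.

In both cases the two values of $\Delta_i$ differ by some

$$g_i\ge c\,\delta\,(|\gamma_i|+|\beta_i|+\delta).$$

These choices define laws $P_\epsilon$ for $\epsilon\in\{\pm1\}^S$. Put $G=\sum_ig_i$. Since $\Theta e_j=\tau^{-2}(1,-\gamma)$ and $|\beta_j|\le L$,

$$G+\delta\ge c\Big(\frac{b_{j\cdot M}}{\sqrt n}+\frac{|M|}n\Big).\tag{10}$$

**Step 3: separate the coefficients.** For $S'\subseteq S$, put

$$f(S')=\beta_{j\cdot S'\cup j}(P_\epsilon)-\beta_{j\cdot S'\cup j}(P_{\epsilon'}).$$

For each law in the family, $U=I-\Sigma_M/(2L)$ has norm at most $\vartheta=1-1/(4L^2)$. If $J$ is the coordinate projection onto $S'\cup j$, then

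$$\beta_{j\cdot S'\cup j}=\frac1{2L}\sum_{l\ge0}e_j^\top(JU)^lJ\,\Gamma_M.$$

The $l$-th term has degree at most $l+1$ in the indicators of $S'$. By telescoping, its values under the two laws differ by at most $C(l+1)\vartheta^l\sqrt{k/n}$. So $f$ is within $\delta/k$ of a polynomial of degree $d=\lceil C\log(ek)\rceil$. Lemma 11 gives

$$\sum_{i:\,\epsilon_i\ne\epsilon_i'}g_i\le6d^2(\max|f|+\delta).\tag{11}$$

**Step 4: Assouad's argument.** Draw $\epsilon$ uniformly and sample from $P_\epsilon$. Let $\mathcal E$ be the largest error of the estimators $\tilde\beta_{j\cdot S'\cup j}$ over $S'\subseteq S$.

Let $\hat\epsilon$ index the law whose coefficients are closest to these estimates in the maximum norm. For the pair $(\epsilon,\hat\epsilon)$ we then have $\max|f|\le2\mathcal E$.

By the total variation bound in Step 1, $\mathbb P(\hat\epsilon_i\ne\epsilon_i)\ge0.45$ for every $i$. So the left side of (11) lies in $[0,G]$ and has mean at least $0.45G$. It is therefore at least $G/5$ with probability at least $1/4$. Hence, for some $\epsilon$,

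$$P_\epsilon\Big(\mathcal E\ge\frac G{60d^2}-\frac\delta2\Big)\ge\frac14.$$

If $G\ge60d^2\delta$, this threshold is at least $(G+\delta)/(240d^2)$.

Otherwise, use the two laws with parameters $\beta_j\pm\delta$. Under one of them, the error in $\beta_{j\cdot M}$ is at least $\delta\ge(G+\delta)/(61d^2)$ with probability at least $0.45$.

Apply (10) and maximize over $(j,M)$. Since $\max_{j,M}\big(b_{j\cdot M}/\sqrt n+|M|/n\big)\ge R(\Omega)/2$, this proves (b). ∎
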